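# Monoculture minimizes the expected number of proposals: a proof of Knuth's conjecture on stable marriage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run the Gale–Shapley algorithm with $n$ men whose preferences are uniformly random and $n$ women whose preferences are arbitrary and fixed. Knuth conjectured in 1976 that the expected number of proposals is at least $(n+1)H_n-n$, its value when all women share one ranking. We prove the conjecture, extend it to markets with more women than men, and determine all cases of equality. We also find the largest possible expectation up to an additive constant, and the expectation in the fully random market up to $o(1)$.

## 1. Introduction

Let $N$ be a set of $n$ men and $W$ a set of $m\ge n$ women. Each woman $w$ has a fixed strict order $\succ_w$ on $N$. The men's lists are independent, uniformly random orders on $W$.

In the Gale–Shapley algorithm, a free man proposes to the next woman on his list, and each woman holds her best proposer so far. Let $r_i$ be the rank of man $i$'s final wife in his list, which is also the number of proposals he makes. Write

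$$\mathcal E(\succ)=\mathbb E\sum_{i\in N}r_i,\qquad H_k=\sum_{j=1}^k\frac1j,\qquad f=m-n+1 .$$

If all women have the same order (a *monoculture*), the algorithm is a serial dictatorship, and for $m=n$ one has $\mathcal E=(n+1)H_n-n$. Knuth [11] conjectured that no profile $\succ$ gives a smaller value. Twenty years later he restated this as "the main research problem about stable marriages that was advertised in the author's lectures of 1975 and not yet resolved" [12].

### Previous results

To my knowledge, the best results for $m=n$ are the following.

* **Upper bound for arbitrary $\succ$.** Wilson [19] proved $\mathcal E\le nH_n$, and Knuth [11] improved this to $(n-1)H_n+1$.
* **Lower bound for arbitrary $\succ$.** Knoblauch [10] proved the conjecture to first order: $\mathcal E=(1+o(1))\,n\ln n$.
* **Uniformly random $\succ$.** Knuth [11] proved the lower bound $nH_n-O(\log^4n)$. Pittel [17] proved concentration around $n\ln n$. Knuth's two bounds are still the ones quoted in recent work [15].

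Common and independent rankings have also been compared in large-market and continuum models [1, 2, 16].

### New results

**Theorem 1.** For all $m\ge n$ and every profile $\succ$,

$$\mathcal E(\succ)\ \ge\ (m+1)\,(H_{m+1}-H_{m-n+1}).$$

In particular, $\mathcal E(\succ)\ge(n+1)H_n-n$ when $m=n$. Equality holds if and only if there are no men $i,j,k$ and women $a,b$ with

$$i\succ_a j\succ_a k\quad\text{and}\quad k\succ_b i. \tag{1}$$

The absence of (1) is Ergin's acyclicity condition, which characterizes the profiles for which the outcome is always Pareto efficient for the men [6].

Theorem 1 also applies to school choice with one seat per school, enough seats, and uniform student preferences. In every such finite market, a single common lottery minimizes the expected average rank among all ways of drawing priorities independently of preferences.

**Theorem 2.** Let $m=n$.

(a) For every profile, $\displaystyle \mathcal E(\succ)\le \frac{n(n+1)H_n}{n+H_n}$.

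(b) If the women's orders are also independent and uniform, the expected number of proposals is

$$(n+1)H_n-H_n^2-\frac{\pi^2}{6}+O\!\left(\frac{\log^5n}{n}\right).$$

(c) $\displaystyle \max_\succ\mathcal E(\succ)=(n+1)H_n-H_n^2-c_n$, where $-o(1)\le c_n\le\pi^2/6+o(1)$.

Part (a) improves Knuth's upper bound for every $n\ge3$.

### Method

The proof has parallels with the analysis of algorithmic monoculture by Kleinberg, Sinanaj and Tardos [9]. They split an objective according to whether an agent's item is still *available* after other agents have chosen, or has been *snatched*. The obstacle is that availability is correlated with quality. They control this correlation by fixing almost everything and exchanging two candidates.

We split the men's ranks in a similar way, letting each man enter the market last. Knuth's conjecture turns out to be equivalent to the statement that the available part has expectation at most $n$ (Section 2). We prove that statement by a conditional exchange (Section 4). Here an exchange must preserve the man-optimality of a stable matching, and arranging this is the main new step. No theorem of [9] is used.

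We use two classical facts.

* **(F1)** [7, 14] Whichever free man proposes at each step, the algorithm matches every man and returns the man-optimal stable matching. Every man weakly prefers it to every other stable matching.
* **(F2)** [5, 18] No man can obtain a wife he prefers by changing only his own list.

## 2. Available and snatched wives

Run the algorithm without man $i$. Exactly $f$ women receive no proposal. Call this set $F_i$. These women are available to $i$, and the others have been snatched.

Now let $i$ enter. By (F1), this produces the usual outcome. The process stops at the first proposal to a woman in $F_i$. Hence the wife of $i$ lies in $F_i$ if and only if no other man ever proposes to her. In that case call $i$ *unenvied*, and put

$$\mathcal A(\succ)=\mathbb E\sum_{i\text{ unenvied}}r_i .$$

For $m=n$, the expected number of unenvied men is $H_n$ [15]. We need to control their total rank.

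Define the *menu* $M_i$ as the set of women whom $i$ can obtain with some list, the other men's lists being fixed. It does not depend on $i$'s own list, and it contains $F_i$. By (F2), the wife of $i$ is his favorite member of $M_i$. Let $a_i=|M_i|$.

**Lemma 3.** The set of matched women is a uniformly random $n$-subset of $W$, and

$$\sum_{i}\mathbb E\frac1{a_i}=H_m-H_{m-n}.$$

*Proof.* We use Wilson's coupling [19]. Give each man an infinite sequence of independent uniform draws from $W$, and let his list be the order of first appearances. When he must propose, he reads his sequence until he finds a woman he has not tried.

The terms read by all men, in the order in which they are read, are independent and uniform. A woman is held from her first appearance onward, so the algorithm stops when $n$ distinct women have appeared. This proves the first claim. It also shows that the expected number of terms read is $\sum_{c=f}^m m/c$.

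Man $i$ reads exactly up to his first term in $M_i$. Given the other men's sequences, this takes $m/a_i$ terms in expectation. Summing over $i$ proves the second claim. ∎

**Proposition 4.** $\displaystyle \mathcal E(\succ)=(m+1)(H_{m+1}-H_f)+\frac{n-\mathcal A(\succ)}{f}.$

*Proof.* Condition on all lists except that of $i$. The positions occupied by $M_i$ in his list form a uniform $a_i$-subset of $\{1,\dots,m\}$, independent of his relative order on $M_i$. So $r_i$ has conditional mean $(m+1)/(a_i+1)$. His wife is uniform in $M_i$ and conditionally independent of $r_i$, and she lies in $F_i$ with probability $f/a_i$. Therefore

$$\mathcal E=\sum_i\mathbb E\frac{m+1}{a_i+1},\qquad \mathcal A=f\sum_i\mathbb E\frac{m+1}{a_i(a_i+1)}. \tag{2}$$

Since $\frac1{a+1}+\frac1{a(a+1)}=\frac1a$, Lemma 3 gives

$$\mathcal E+\frac{\mathcal A}{f}=(m+1)(H_m-H_{f-1})=(m+1)(H_{m+1}-H_f)+\frac nf.\qquad∎$$

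Theorem 1 is thus equivalent to the following statement: $\mathcal A(\succ)\le n$, with equality exactly when (1) does not occur.

## 3. Records of the algorithm

A *record* $(\mu,R)$ consists of an injection $\mu:N\to W$ and sets $R_w\subseteq N$, for $w\in W$, such that:

* $R_w=\varnothing$ if $w\notin\mu(N)$;
* if $w=\mu(i)$, then $i\succ_w j$ for every $j\in R_w$.

The algorithm produces a record in which $\mu$ is the final matching and $R_w$ is the set of men rejected by $w$.

If $R_{\mu(i)}=\varnothing$, call $i$ a *root*. Otherwise $i$ *points to* $p(i)$, the favorite of $\mu(i)$ in $R_{\mu(i)}$. In the record produced by the algorithm, the roots are exactly the unenvied men.

A record is a *forest* if its pointers contain no directed cycle. In a forest, the *path of $i$* is the sequence $i,p(i),p(p(i)),\dots$, which ends at a root.

The men's lists *fit* a record if, for each $i$, the women whom $i$ prefers to $\mu(i)$ are exactly those $w$ with $i\in R_w$.

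The next lemma is a form of the standard description of man-optimality by rotations [8].

**Lemma 5.** The algorithm produces the record $(\mu,R)$ if and only if the men's lists fit it and it is a forest.

*Proof.* The lists fit the record produced by the algorithm, and a fitting record is determined by its matching. It therefore suffices to show that, for a fitting record, $\mu$ is man-optimal if and only if the record is a forest. Note that $\mu$ is stable: if $j$ prefers $w$ to $\mu(j)$, then $j\in R_w$, so $w$ has a husband whom she prefers to $j$.

Suppose the pointers contain a cycle. For each $i$ on the cycle, reassign $\mu(i)$ to $p(i)$. Every man on the cycle strictly improves. If a man $j$ prefers $w$ to his new wife, then $j\in R_w$ and $j$ is not the new husband of $w$. That husband is either her old one or her favorite in $R_w$, so she prefers him to $j$. The new matching is thus stable, and $\mu$ is not man-optimal.

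Conversely, suppose the man-optimal matching $\mu^*$ differs from $\mu$, and let $I=\{j:\mu^*(j)\ne\mu(j)\}$. If $j\in I$, then $j\in R_{\mu^*(j)}$. So $\mu^*(j)=\mu(i)$ for some $i\ne j$, and necessarily $i\in I$. By counting, $\mu^*(I)=\mu(I)$.

Now take any $i\in I$ and let $w=\mu(i)$. Her husband $j$ under $\mu^*$ lies in $I\cap R_w$, so $p(i)$ is defined. If $p(i)\notin I$, then $p(i)\succ_w j$, and $p(i)$ prefers $w$ to $\mu(p(i))=\mu^*(p(i))$. This contradicts the stability of $\mu^*$. Hence $p$ maps the nonempty finite set $I$ into itself, and it has a cycle. ∎

### A dummy woman

Insert a dummy woman into each man's list at an independent, uniformly random position. She rejects everyone, a device also used in [13], so she does not affect the matching. Let $S$ be the set of men who rank her above their wives.

Given the original lists, $i\in S$ with probability $r_i/(m+1)$. Hence

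$$\mathbb E\,\#\{\text{roots in }S\}=\frac{\mathcal A(\succ)}{m+1}. \tag{3}$$

Consider also the market in which the dummy is an ordinary woman, with any fixed order. The two markets can be run identically until the first proposal to her. So $S\neq\varnothing$ exactly when she is matched in this enlarged market. By Lemma 3,

$$\Pr(S\ne\varnothing)=\frac n{m+1}. \tag{4}$$

A *configuration* is a triple $\omega=(\mu,R,S)$, where $(\mu,R)$ is a forest and $S\subseteq N$ is arbitrary. Let

$$d_i(\omega)=\#\{w\in W:i\in R_w\}+\mathbf 1[i\in S].$$

By Lemma 5, $\omega$ occurs exactly when each man's extended list begins with $d_i$ prescribed women in any order, followed by $\mu(i)$. Thus

$$\Pr(\omega)=\prod_{i\in N}\frac{d_i!\,(m-d_i)!}{(m+1)!}>0. \tag{5}$$

In particular, two configurations have the same probability whenever each man is rejected equally often in both.

## 4. The exchange argument

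By (3), (4) and Proposition 4, the inequality in Theorem 1 is equivalent to the following.

**Proposition 6.** $\ \mathbb E\,\#\{\text{roots in }S\}\le\Pr(S\ne\varnothing).$

For a configuration $\omega=(\mu,R,S)$ we make three definitions.

* A man $i\in S$ is an *exit* if he is the only member of $S$ on his path.
* An exit $i$ is *movable* if his wife strictly prefers every member of $S$ to every member of $R_{\mu(i)}$.
* A movable exit is *marked* if his wife ranks him last among all exits.

Let $\kappa(\omega)$ be the number of marked men. Note that $\kappa(\omega)=0$ when $S=\varnothing$. Proposition 6 follows from the next two lemmas.

**Lemma 7 (transfer).** $\ \mathbb E\,\#\{\text{roots in }S\}\le\mathbb E\,\kappa .$

*Proof.* We construct an injection $(\omega,i)\mapsto(\omega',i)$ from pairs in which $i$ is a root belonging to $S$ to pairs in which $i$ is marked, such that $\Pr(\omega')=\Pr(\omega)$.

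Let $w=\mu(i)$, so that $R_w=\varnothing$. Call a man $j\in S$ a *cut* if $i\succ_w j$ and the path of $j$ in $\omega$ contains no member of $S$ whom $w$ strictly prefers to $j$.

If there is no cut, let $\omega'=\omega$. Otherwise let $j$ be the cut whom $w$ likes best, and set

$$S'=\{k\in S:k\succ_w j\},\qquad R'_w=S\setminus S'.$$

Leave everything else unchanged. In both cases write $\omega'=(\mu,R',S')$. The set $S'$ contains $i$ and is a top segment of $S$ in the order $\succ_w$.

*Step 1: $\omega'$ is a configuration in which $i$ is a movable exit.* This is immediate if there is no cut, since $i$ is then a root.

Otherwise, $w$ prefers $i$ to all of $R'_w$, so $(\mu,R')$ is a record. Its only new pointer is $i\to j$. Since $j$ is a cut, his path avoids $S'$, and in particular it avoids $i$. So no cycle is created, and $i$ is an exit. He is movable because $w$ prefers all of $S'$ to all of $R'_w$.

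*Step 2: $i$ is marked in $\omega'$.* Let $k\in S'$ with $i\succ_w k$. By construction, $k$ is not a cut. So his path in $\omega$ contains some $\ell\in S$ with $\ell\succ_w k$. Then $\ell\in S'$, since $S'$ is a top segment. No pointer was removed, so $\ell$ still lies on the path of $k$ in $\omega'$. Hence $k$ is not an exit of $\omega'$. This shows that $w$ ranks $i$ last among the exits.

*Step 3: the map is injective and preserves probability.* We recover $\omega$ from $(\omega',i)$ by setting $S=S'\cup R'_{\mu(i)}$ and $R_{\mu(i)}=\varnothing$. Each man removed from $S$ was added to the previously empty set $R_w$. So every $d_k$ is unchanged, and (5) gives $\Pr(\omega')=\Pr(\omega)$. ∎

**Lemma 8 (exchange).** The configurations with $S\ne\varnothing$ can be partitioned into classes so that, within each class, all configurations are equally likely and the average of $\kappa$ is at most $1$. Consequently $\mathbb E\,\kappa\le\Pr(S\ne\varnothing)$.

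*Proof.* Given $\omega$, let $X$ be its set of exits, let $K\subseteq X$ be its set of movable exits, and let $V=\mu(K)$. The *class* of $\omega$ consists of the $|K|!$ triples obtained by replacing $\mu|_K$ with an arbitrary bijection $K\to V$. The other marriages, all sets $R_w$, and $S$ stay fixed. Let $\tilde\omega$ be such a triple.

*Step 1: $\tilde\omega$ is a configuration.* Each $w\in V$ prefers all of $S\supseteq K$ to all of $R_w$, so $\tilde\omega$ has a valid record. Only the pointers leaving $K$ can change.

Suppose $w\in V$ and $R_w\neq\varnothing$, and let $t_w$ be her favorite in $R_w$. Her husband in $\omega$ is an exit, so the path of $t_w$ in $\omega$ avoids $S$. That path therefore avoids $K$ and is the same in $\tilde\omega$.

Thus, in $\tilde\omega$, each man of $K$ is either a root or points to a path that avoids $S$ and ends at a root. A new cycle would have to pass through $K$, so there is none.

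*Step 2: $\tilde\omega$ has the same sets $X$, $K$ and $V$.* By Step 1, every man of $K$ is still an exit. He is still movable, because his wife lies in $V$.

Take $j\in S\setminus K$ and follow his path until it next meets $S$, or to its end if it never does. This segment uses no pointer leaving $K$, so it is unchanged. Hence $j$ is an exit of $\tilde\omega$ exactly when he is an exit of $\omega$. He keeps his wife, so he does not become movable.

It follows that $\tilde\omega$ and $\omega$ have the same class, so the classes form a partition. By (5), all members of a class are equally likely.

*Step 3: counting marks.* If $K=\varnothing$, nobody is marked. Otherwise, for $w\in V$ let $\ell_w$ be her least favorite member of $X$. This man is the same throughout the class, and her husband is marked exactly when he is $\ell_w$. That happens in $(|K|-1)!$ members of the class if $\ell_w\in K$, and in none otherwise. The total number of marks in the class is therefore at most $|V|\,(|K|-1)!=|K|!$. ∎

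This proves Proposition 6, and with it Knuth's conjecture and the inequality in Theorem 1.

## 5. The cases of equality

**If (1) occurs, the inequality is strict.** Suppose $i\succ_a j\succ_a k$ and $k\succ_b i$. Choose any injection $\mu$ with $\mu(i)=a$ and $\mu(k)=b$. Set $R_a=\{j\}$, let every other $R_w$ be empty, and let $S=\{i,k\}$.

The only pointer is $i\to j$, so this is a configuration, and its exits are $i$ and $k$. Man $i$ is not movable, because $j\succ_a k$. Man $k$ is movable but not marked, because $k\succ_b i$.

This configuration therefore forms a class by itself, with $\kappa=0$ and positive probability. So the inequality in Lemma 8 is strict, and $\mathcal A(\succ)<n$.

**If (1) does not occur, equality holds.** Call a pair of men *disputed* if two women order it differently. A disputed pair is adjacent in every woman's order, since otherwise (1) occurs.

Distinct disputed pairs are disjoint. Indeed, if $\{i,k\}$ and $\{i,\ell\}$ were both disputed, then $i$ would lie between $k$ and $\ell$ in every order. Two women who disagree on $\{i,k\}$ would then also disagree on the nonadjacent pair $\{k,\ell\}$, which is impossible.

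So the men split into tiers of size one or two, and all women order the tiers in the same way. Let the tiers enter from best to worst. No man displaces anyone from an earlier tier.

Suppose $c$ women are free when a tier enters. This set of women is independent of the lists in that tier. A man's $t$-th favorite among them has expected rank $t(m+1)/(c+1)$, even conditionally on his relative order on them.

A tier of one man thus contributes $(m+1)/(c+1)$. In a tier of two, both men get their favorite free woman unless these coincide, which has probability $1/c$. In that case one of them gets his second favorite. The tier contributes

$$\Big(2+\frac1c\Big)\frac{m+1}{c+1}=\frac{m+1}{c+1}+\frac{m+1}{c},$$

exactly as two successive tiers of size one would. Hence

$$\mathcal E(\succ)=\sum_{c=f}^m\frac{m+1}{c+1}=(m+1)(H_{m+1}-H_f).$$

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

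Throughout this section $m=n$.

### Part (a)

The function $\psi(t)=t/(1+t)$ is concave. By (2), Jensen's inequality and Lemma 3,

$$\mathcal E=(n+1)\sum_i\mathbb E\,\psi(1/a_i)\le(n+1)\,n\,\psi(H_n/n)=\frac{n(n+1)H_n}{n+H_n}.$$

### Part (b)

As in [11, 17], generate the men's lists from independent uniform variables $U_{iw}\in(0,1)$, with smaller values preferred. Let $x_i$ be the value that $i$ assigns to his wife. Given all preference orders, $x_i$ is distributed as the $r_i$-th smallest of $n$ uniform variables. Hence

$$\mathbb E\sum_i r_i=(n+1)\,\mathbb E\sum_i x_i. \tag{6}$$

We first find the exact law of $x=(x_1,\dots,x_n)$.

For a fixed point $x\in(0,1)^n$, let $Z\subseteq N$ contain each $j$ independently with probability $x_j$. Define

$$q_j(x)=x_j\,\mathbb E\frac1{1+|Z\setminus\{j\}|}=x_j\int_0^1\prod_{k\ne j}(1-ux_k)\,du. \tag{7}$$

This is the probability that $j$ is the favorite in $Z$ of a woman with a uniformly random order. It is a demand function of the kind used in continuum matching models [3]. Clearly

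$$\sum_jq_j(x)=1-\prod_k(1-x_k). \tag{8}$$

**Lemma 9.** For the random vector $x$ produced by the algorithm, $q(x)$ is uniformly distributed on the simplex $D=\{\xi\in(0,1)^n:\sum_j\xi_j<1\}$.

*Proof.* Fix a bijection $\mu$ and condition on $U_{i,\mu(i)}=x_i$ for all $i$. Put $R_w=\{j:U_{jw}<x_j\}$. The pairs $(R_w,\succ_w)$ are independent across women.

Let $w=\mu(k)$. The probability that $R_w=\varnothing$ is

$$b_k=\prod_{\ell\ne k}(1-x_\ell).$$

For $j\ne k$, the probability that $w$ prefers $k$ to all of $R_w$ and that $j$ is her favorite in $R_w$ is

$$c_{kj}=x_j\,\mathbb E\frac1{(Q+1)(Q+2)},\qquad Q=|Z\setminus\{j,k\}|.$$

By Lemma 5, summing over the $n!$ choices of $\mu$, the density of $x$ is

$$n!\sum_p\ \prod_{k\text{ root}}b_k\prod_{k\text{ not a root}}c_{k,p(k)},$$

where $p$ ranges over the pointer systems on $N$ with no cycle.

The directed matrix-tree theorem [4] says that this sum over $p$ is the determinant of the matrix with off-diagonal entries $-c_{kj}$ and row sums $b_k$. By (7), $\partial q_j/\partial x_k=-c_{kj}$ for $j\ne k$. By (8), $\sum_j\partial q_j/\partial x_k=b_k$. So the density of $x$ is $n!\det Dq(x)$, which is positive.

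The map $q:(0,1)^n\to D$ is injective. To see this, take $x\ne x'$, labelled so that $I=\{j:x'_j>x_j\}$ is nonempty. The derivative of $\sum_{j\in I}q_j$ with respect to $x_k$ is $b_k+\sum_{j\notin I}c_{kj}>0$ for $k\in I$, and it is nonpositive for $k\notin I$. So this sum strictly increases along the segment from $x$ to $x'$.

By the change of variables formula, $q(x)$ has constant density $n!$ on the image of $q$. Since $D$ has volume $1/n!$, that image is all of $D$ up to a null set. ∎

Put

$$\tau=-\sum_i\ln(1-x_i),\qquad \theta_i=\frac{q_i(x)}{1-e^{-\tau}},\qquad v_i=\tau\theta_i .$$

By (8) and Lemma 9, $\theta$ is uniform on $\{\theta\ge0:\sum_i\theta_i=1\}$ and independent of $\tau$. Moreover $\Pr(\tau\le t)=(1-e^{-t})^n$, so $\tau$ is distributed as the maximum of $n$ independent standard exponentials. Therefore

$$\mathbb E\tau=H_n,\qquad \mathbb E\tau^2=H_n^2+\sum_{k\le n}k^{-2},\qquad \mathbb E\tau^3=O(\log^3n).$$

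Also $\Pr(\theta_i>t)=(1-t)^{n-1}$. Integration and a union bound give

$$\mathbb E\theta_i^2=\frac2{n(n+1)},\qquad \mathbb E\max_i\theta_i^2=O\!\left(\frac{\log^2n}{n^2}\right).$$

For $0\le u\le1$ we have $1-ux_k\ge(1-x_k)^u$. So (7) yields

$$q_i\ge x_i\int_0^1e^{-u\tau}\,du=x_i\,\frac{1-e^{-\tau}}{\tau},\qquad\text{that is,}\qquad x_i\le v_i .$$

Let $v=\max_iv_i$ and $G=\frac12\sum_iv_i^2$. Since $\sum_i v_i=\tau$, the quantity $\Delta=\tau-\sum_ix_i$ can be written in two ways:

$$\Delta=\sum_i(v_i-x_i)=\sum_i\big(-\ln(1-x_i)-x_i\big).$$

We claim that

$$|\Delta-G|\le4v^2\tau. \tag{9}$$

For the lower bound, the second expression and then the first give

$$\Delta\ge\tfrac12\sum_ix_i^2=G-\tfrac12\sum_i(v_i-x_i)(v_i+x_i)\ge G-v\Delta .$$

Hence $\Delta\ge G/(1+v)\ge G-vG\ge G-v^2\tau$.

For the upper bound, suppose first that $v\le\frac12$. Since $-\ln(1-t)-t\le t^2/2+t^3$ on $[0,\frac12]$, we get $\Delta\le G+\sum_iv_i^3\le G+v^2\tau$. If instead $v>\frac12$, then $\Delta\le\tau\le4v^2\tau$. This proves (9).

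By independence, $\mathbb EG=\mathbb E\tau^2/(n+1)$ and $\mathbb E[v^2\tau]=O(\log^5n/n^2)$. Substituting into (6),

$$\mathbb E\sum_ir_i=(n+1)(H_n-\mathbb E\Delta)=(n+1)H_n-H_n^2-\frac{\pi^2}6+O\!\left(\frac{\log^5n}{n}\right).$$

### Part (c)

The bound in (a) equals $(n+1)H_n-H_n^2+O(\log^3n/n)$. The maximum over profiles is at least the average over profiles, which is given by (b). ∎

## 7. What remains open

Knuth [12] also asked for a simple expression for $\mathcal E$ when the women's preferences are cyclic, and he listed the profiles with the largest values for $n=4$. We do not evaluate the cyclic case or identify the exact maximizer. Theorem 2(c) locates the maximum only within $\pi^2/6+o(1)$. Our proof also does not cover markets with more men than women, or capacities larger than one.
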